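\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\na}{\nabla_\omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lra}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of Yu's uniqueness theorem]{A short proof of Yu's uniqueness theorem for 3D semilinear wave equations with the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
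D.~Yu proved that two global solutions of a semilinear wave system with the null condition in $\R^{1+3}$ coincide in the exterior of a hyperboloid, or everywhere, once their data agree for large $|x|$ and their radiation fields agree for early retarded times. We give a short, self-contained proof. After a reparametrization of the two null coordinates, the theorem follows from one multiplier identity integrated over a triangle. The proof uses neither cutoff functions nor H\"ormander's unique continuation theorem, and it removes one of the decay hypotheses from the underlying linear result.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider $\R^N$-valued solutions $u=(u^I)$ of
\begin{equation}\label{swe}
\Box u=(-\partial_t^2+\Delta_x)u=Q(u,\partial u),\qquad t\geq0,\ x\in\R^3 .
\end{equation}
The function $Q:\R^N\times\R^{4N}\to\R^N$ is smooth, and near the origin it has the form
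\begin{equation}\label{taylor}
Q^I(u,v)=A^{\alpha\beta}_{I,JK}v^J_\alpha v^K_\beta+O\big((|u|+|v|)^3\big),
\end{equation}
with summation over repeated indices. The constants $A^{\alpha\beta}_{I,JK}$ obey the null condition
\begin{equation}\label{null}
A^{\alpha\beta}_{I,JK}\ho_\alpha\ho_\beta=0\qquad\text{for all $I,J,K$ and all }\ho=(-1,\omega),\ \omega\in\Sp .
\end{equation}
Yu \cite{yu} showed that a solution of \eqref{swe} is determined, in an explicit region, by the outer part of its data and the early part of its radiation field. Our purpose is to prove this theorem by a much shorter and more elementary argument.

\subsection{Nonlinear wave equations and radiation fields}
By the theorems of Christodoulou \cite{chri} and Klainerman \cite{klai}, small $C_c^\infty$ data for \eqref{swe} give rise to global solutions. Like free waves \cite{fried}, these solutions have radiation fields; see \cite[Section 2]{yu}. We write $r=|x|$ and $\omega=x/r$.

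\begin{defn}\label{defrad}
A function $F_0=F_0(q,\omega)\in C^1(\R\times\Sp;\R^N)$ is the \emph{radiation field} of $u$ if the remainder $e=u-r^{-1}F_0(r-t,\omega)$ satisfies
\begin{equation}\label{rad}
|e|+|\partial e|\lesssim t^{-2}(1+|r-t|)\qquad\text{for $r>t/2$ and $t$ large.}
\end{equation}
\end{defn}

The definition in \cite{yu} also asks for this bound on the derivatives of $e$ along the scaling, rotation and boost vector fields. A radiation field in that sense is therefore one in ours.

\subsection{Unique continuation}
Recovering a wave from part of its radiation field is an ill-posed problem. For free waves it is tied to the support theorem for the Radon transform. S\'a Barreto \cite{sab} proved a support theorem on asymptotically Euclidean manifolds, and Baskin and S\'a Barreto \cite{bsb} proved one for radial solutions of critical semilinear equations.

When the coefficients depend on time, the usual tool is a Carleman estimate, and the basic local result is H\"ormander's theorem on strongly pseudoconvex surfaces \cite[Chapter 28]{horm}. Ionescu and Klainerman \cite{ik} obtained uniqueness from a pair of transversal null hypersurfaces; see also Lerner \cite{lerner}. Alexakis, Schlue and Shao \cite{ass} obtained it from infinite-order vanishing on parts of both null infinities. Global estimates in the exterior of a light cone are due to Alexakis and Shao \cite{as} and to Shao \cite{shao}.

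The closest work is \cite{yu}, which contains the only earlier proof of the theorems below that we know of. That proof has three stages. A Carleman estimate with weight $r-t-\delta^{-1}t^{-\delta}$ is established for large $t$. It is combined with two cutoffs to give vanishing near null infinity. Finally, H\"ormander's theorem and a compactness argument carry the vanishing across a three-parameter family of hyperboloids.

\subsection{The main theorems}
The first statement is \cite[Theorem 1]{yu}.

\begin{thm}\label{thm1}
Let $R_1>0$ and $R_2<R_1$. Let $u,\wt u$ be smooth solutions of \eqref{swe} on $\{t\geq0\}$ with $C_c^\infty$ data and with radiation fields $F_0,\wt F_0$. Assume that
\[
(u,\partial_tu)(0,x)=(\wt u,\partial_t\wt u)(0,x)\ \text{ for }|x|\geq R_1,
\qquad F_0(q,\omega)=\wt F_0(q,\omega)\ \text{ for }q>R_2 .
\]
\begin{enumerate}[\rm (i)]
\item If $|R_2|<R_1$, then $u=\wt u$ on $\{t>0,\ r^2-(t+R_2)^2\geq R_1^2-R_2^2\}$.
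\item If $R_2\leq-R_1$, then $u=\wt u$ on $\{t\geq 0\}$.
\end{enumerate}
\end{thm}

As in \cite{yu}, it is deduced from a result on linear systems
\begin{equation}\label{lin}
\Box\phi+V^\alpha\partial_\alpha\phi+W\phi=0,
\end{equation}
where $V^\alpha$ and $W$ are functions with values in the $N\times N$ matrices. For $|R_2|<R_1$ put
\[
\D=\D_{R_1,R_2}=\{t>0,\ r^2-(t+R_2)^2>R_1^2-R_2^2\},\qquad \Sigma=\D\cap\{r-t\leq R_1\}.
\]

\begin{thm}\label{thm2}
Let $|R_2|<R_1$ and $\gamma,\gamma'>0$. Let $\phi\in C^2(\D;\R^N)$ solve \eqref{lin} in $\D$ and vanish where $r-t\geq R_1$. Assume that on $\Sigma$
\begin{gather}
\sum_\alpha|V^\alpha|\lesssim(1+t+r)^{-1},\qquad
|V^\alpha\ho_\alpha|+|W|\lesssim(1+t+r)^{-1-\gamma},\label{coef}\\
|\phi|+|\partial\phi|\lesssim(1+t+r)^{-3/2-\gamma'}.\label{decay}
\end{gather}
Then $\phi\equiv0$ in $\D$.
\end{thm}

\begin{rmk}
Theorem \ref{thm2} contains \cite[Theorem 2]{yu}. There the bounds are imposed on all of $\D$, and it is also assumed that $|(\partial_t+\partial_r)\phi|\lesssim(1+t+r)^{-5/2-\gamma'}$. We do not need this last hypothesis.
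\end{rmk}

\subsection{Idea of the proofs}
Let $w=r\phi$. If $\xi$ is an increasing function of $r-t$ and $\eta$ is an increasing function of $r+t$, then $r\Box\phi$ is a multiple of
\[
w_{\xi\eta}+a(\xi,\eta)\Delta_\omega w,\qquad a>0 .
\]
We choose $\xi$ and $\eta$ so that null infinity lies at a finite value of $\eta$, the lower order terms have bounded coefficients, and $a$ decreases strictly along $\partial_\xi+\partial_\eta$. An arbitrarily large part of $\Sigma$ then becomes a triangle times $\Sp$. One side of the triangle is the cone $r-t=R_1$, and another is null infinity. A weighted multiplier identity on this triangle gives
\[
\tau^2\int|w|^2\leq\int a|\na w|^2
\]
on each surface $\xi+\eta=\mathrm{const}$, for all large $\tau$. Hence $w=0$.

Several of the ideas are borrowed. Conjugating by a weight with a large parameter is Carleman's method. Concluding from the sign of an indefinite energy, with no cutoff, is the device of Kato \cite{kato} and Agmon \cite{agmon} for excluding positive eigenvalues; see \cite[Section XIII.13]{rs}. Compactified null coordinates are used for radiation fields in \cite{sab}. Small deformations of the hyperboloids $r^2-t^2=\mathrm{const}$ supply pseudoconvexity in \cite{ass,shao,yu}, and similar weights appear in \cite{ik}. The passage from Theorem \ref{thm2} to Theorem \ref{thm1} follows \cite{yu}. What we add is the choice of coordinates \eqref{coords} and the form of Kato's argument that goes with it. Together they treat null infinity and the finite region in a single step.

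\section{Preliminaries}

\subsection{Notations}
Greek indices run over $0,1,2,3$, with $\partial_0=\partial_t$, and $i$ runs over $1,2,3$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$ with $C$ independent of the point, and $A\sim B$ if $A\lesssim B\lesssim A$. The gradient and the Laplacian of the unit sphere are $\na$ and $\Delta_\omega$. The symbols $\lra{\cdot,\cdot}$ and $\norm{\cdot}$ stand for the inner product and the norm of $L^2(\Sp)$, for vector-valued functions.

\subsection{Finite speed of propagation}
We recall the following standard fact.

\begin{lem}\label{fsp}
Let $\phi$ be a $C^2$ solution of \eqref{lin} on $\{t\geq0\}$, with $V^\alpha,W$ continuous there, and let $t_0,t_1\geq0$. If $\phi(t_1,x)=\partial_t\phi(t_1,x)=0$ for $|x-x_0|\leq|t_0-t_1|$, then $\phi(t_0,x_0)=0$.
\end{lem}

\begin{proof}
Suppose $t_1<t_0$, and set $H(t)=\int_{|x-x_0|\leq t_0-t}(|\phi|^2+|\partial\phi|^2)\,dx$. Multiplying \eqref{lin} by $\partial_t\phi$ gives $H'\leq CH$ on $[t_1,t_0]$, since the flux through the cone has a favorable sign. As $H(t_1)=0$, we get $H\equiv0$. If $t_1>t_0$, reverse time.
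\end{proof}

\section{The weighted estimate}

For $0<\ell<\infty$ let
\[
\T=\{(\xi,\eta)\in\R^2:\ \xi\leq0,\ \eta<\ell,\ \xi+\eta>0\},\qquad X=\partial_\xi+\partial_\eta .
\]
This section proves the following uniqueness statement on the triangle $\T$.

\begin{prop}\label{key}
Let $\kappa,M>0$. Let $a\in C^1(\T)$ be positive, and let $w\in C^2(\T\times\Sp;\R^N)$. Assume that
\begin{gather}
Xa\leq-3\kappa a,\label{h1}\\
|w_{\xi\eta}+a\Delta_\omega w|\leq M\big(|w|+|w_\xi|+|w_\eta|+a^{1/2}|\na w|\big),\label{h2}\\
w|_{\xi=0}=0,\qquad |w|+|w_\xi|+a^{1/2}|\na w|\to0\ \text{ uniformly as }\eta\to\ell.\label{h3}
\end{gather}
Then $w\equiv0$.
\end{prop}

\subsection{The multiplier identity}
For $\tau\geq1$ set $z=e^{\tau(\xi+\eta)}w$ and
\[
G=e^{\tau(\xi+\eta)}(w_{\xi\eta}+a\Delta_\omega w)=z_{\xi\eta}+\tau^2z+a\Delta_\omega z-\tau Xz .
\]
Define three functions on $\T$ by
\begin{align*}
J_1&=\norm{z_\eta}^2+\tau^2\norm{z}^2-a\norm{\na z}^2,\\
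J_2&=\norm{z_\xi}^2+\tau^2\norm{z}^2-a\norm{\na z}^2,\\
E&=\norm{z_\xi}^2+\norm{z_\eta}^2+\tau^2\norm{z}^2+a\norm{\na z}^2 .
\end{align*}

\begin{lem}\label{div}
If $\tau\geq\max(1,6M^2/\kappa)$, then
\begin{equation}\label{divpos}
\partial_\xi\big(e^{\kappa(\xi+\eta)}J_1\big)+\partial_\eta\big(e^{\kappa(\xi+\eta)}J_2\big)\geq0\qquad\text{in }\T .
\end{equation}
\end{lem}

\begin{proof}
We pair $G$ with $2Xz$. Since
\begin{align*}
2\lra{z_{\xi\eta},Xz}&=\partial_\xi\norm{z_\eta}^2+\partial_\eta\norm{z_\xi}^2,\\
2\lra{\tau^2z+a\Delta_\omega z,Xz}&=X\big(\tau^2\norm{z}^2-a\norm{\na z}^2\big)+(Xa)\norm{\na z}^2,
\end{align*}
we obtain the identity
\[
\partial_\xi J_1+\partial_\eta J_2=2\tau\norm{Xz}^2+2\lra{G,Xz}-(Xa)\norm{\na z}^2 .
\]
By completing the square and using \eqref{h1}, the right side is at least $3\kappa a\norm{\na z}^2-\norm{G}^2/(2\tau)$. Next, $e^{\tau(\xi+\eta)}w_\xi=z_\xi-\tau z$ and $e^{\tau(\xi+\eta)}w_\eta=z_\eta-\tau z$, so \eqref{h2} gives
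\[
|G|\leq M\big(3\tau|z|+|z_\xi|+|z_\eta|+a^{1/2}|\na z|\big),\qquad\text{hence}\qquad\norm{G}^2\leq12M^2E .
\]
Finally $J_1+J_2\geq E-3a\norm{\na z}^2$. Therefore
\[
\partial_\xi J_1+\partial_\eta J_2+\kappa(J_1+J_2)\geq\Big(\kappa-\frac{6M^2}{\tau}\Big)E\geq0,
\]
which is \eqref{divpos}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Take $\tau$ as in Lemma \ref{div}, and let $0<s<m<\ell$. Integrate \eqref{divpos} over the compact triangle $\{\xi\leq0,\ \eta\leq m,\ \xi+\eta\geq s\}\subset\T$. On the side $\xi=0$ we have $z=0$, and so $J_1=0$. The other two sides give
\begin{equation}\label{flux}
e^{\kappa s}\int_s^m(J_1+J_2)(s-\eta,\eta)\,d\eta\leq\int_{s-m}^0e^{\kappa(\xi+m)}J_2(\xi,m)\,d\xi .
\end{equation}
For fixed $\tau$, the right side tends to $0$ as $m\to\ell$, by \eqref{h3}. On the left side,
\[
J_1+J_2\geq2e^{2\tau s}\big(\tau^2\norm{w}^2-a\norm{\na w}^2\big).
\]
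The functions $\norm{w}^2$ and $a\norm{\na w}^2$ are bounded on the segment $\xi+\eta=s$, by continuity and \eqref{h3}. Letting $m\to\ell$ in \eqref{flux}, we find
\[
\tau^2\int_s^\ell\norm{w}^2(s-\eta,\eta)\,d\eta\leq\int_s^\ell\big(a\norm{\na w}^2\big)(s-\eta,\eta)\,d\eta<\infty .
\]
Neither integral depends on $\tau$, and $\tau$ is arbitrarily large. Thus $w=0$ where $\xi+\eta=s$. These segments, for $0<s<\ell$, cover $\T$. \qed

\section{Application of the weighted estimate}\label{sec4}

Throughout this section $\phi$ is as in Theorem \ref{thm2}, and $w=r\phi$. We verify the hypotheses of Proposition \ref{key} in suitable coordinates. Decreasing $\gamma$ or $\gamma'$ only weakens \eqref{coef} and \eqref{decay}, so we assume that $0<\gamma=\gamma'<1$.

\subsection{Setup}
Let
\[
\lambda=r-t-R_2,\qquad\mu=r+t+R_2,\qquad\lambda_0=R_1-R_2>0,\qquad\mu_0=R_1+R_2>0 .
\]
Then $2r=\lambda+\mu$ and $2t=(\mu-\mu_0)+(\lambda_0-\lambda)$. Also $\D=\{t>0,\ \lambda\mu>\lambda_0\mu_0\}$, and the cone $r-t=R_1$ is $\lambda=\lambda_0$. It follows that
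\[
\Sigma=\{(\lambda,\mu):\ 0<\lambda\leq\lambda_0,\ \lambda\mu>\lambda_0\mu_0\}\times\Sp .
\]
On $\Sigma$ we have $\mu>\mu_0$ and $\mu\sim r\sim1+t+r$.

In these coordinates,
\begin{align*}
\tfrac14r\Box\phi&=w_{\lambda\mu}+(\lambda+\mu)^{-2}\Delta_\omega w,\\
rV^\alpha\partial_\alpha\phi&=V^\alpha\ho_\alpha\Big(w_\lambda-\frac{w}{2r}\Big)+(V^0+V^i\omega_i)\Big(w_\mu-\frac{w}{2r}\Big)+r^{-1}V^i(\na w)_i .
\end{align*}
Hence \eqref{lin} and \eqref{coef} imply that on $\Sigma$
\begin{equation}\label{ineq}
\big|w_{\lambda\mu}+(\lambda+\mu)^{-2}\Delta_\omega w\big|\lesssim\mu^{-1-\gamma}(|w|+|w_\lambda|)+\mu^{-1}|w_\mu|+\mu^{-2}|\na w| .
\end{equation}
Since $|\na w|\leq r^2|\partial\phi|$, the bound \eqref{decay} gives
\begin{equation}\label{wdecay}
|w|+|w_\lambda|+\mu^{-1}|\na w|\lesssim\mu^{-1/2-\gamma}.
\end{equation}

\subsection{The change of variables}
Fix $\eps>0$; implicit constants in this subsection may depend on it. Define
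\begin{equation}\label{coords}
B(\mu)=\mu+\eps(\mu+\lambda_0)^{1+\gamma},\qquad
\xi=\log\frac{\lambda}{\lambda_0},\qquad
\eta=\int_{\mu_0}^\mu\frac{d\sigma}{B(\sigma)} .
\end{equation}
Then $\partial_\xi=\lambda\partial_\lambda$ and $\partial_\eta=B\partial_\mu$. As $\mu\to\infty$, the variable $\eta$ increases to the finite limit $\ell=\int_{\mu_0}^\infty d\sigma/B(\sigma)$. Let $\Sigma_\eps$ be the spacetime region that corresponds to $\T\times\Sp$, with this $\ell$. Because $B(\sigma)\geq\sigma$, on $\Sigma_\eps$ we have
\[
0<\xi+\eta\leq\log\frac{\lambda\mu}{\lambda_0\mu_0},
\]
so $\Sigma_\eps\subset\Sigma$.

\begin{prop}\label{vanish}
We have $\phi\equiv0$ in $\Sigma_\eps$.
\end{prop}

\begin{proof}
We apply Proposition \ref{key} with
\[
a=\frac{\lambda B}{(\lambda+\mu)^2}.
\]
Since $\lambda\leq\lambda_0$ and $B\lesssim\mu^{1+\gamma}$, we have $a\lesssim\mu^{\gamma-1}\lesssim1$.

To check \eqref{h1}, use $X=\lambda\partial_\lambda+B\partial_\mu$ and $0<\lambda\leq\lambda_0$:
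\begin{align*}
\frac{Xa}{a}=1+B'-2\,\frac{\lambda+B}{\lambda+\mu}
&=\eps(\mu+\lambda_0)^\gamma\Big(1+\gamma-2\,\frac{\mu+\lambda_0}{\mu+\lambda}\Big)\\
&\leq-\eps(1-\gamma)\lambda_0^\gamma=:-3\kappa .
\end{align*}

To check \eqref{h2}, multiply \eqref{ineq} by $\lambda B$. The same bounds on $\lambda$ and $B$ give
\[
|w_{\xi\eta}+a\Delta_\omega w|\lesssim|w|+|w_\xi|+|w_\eta|+a|\na w|,
\]
and $a\lesssim a^{1/2}$.

To check \eqref{h3}, note that $\xi=0$ is the cone $r-t=R_1$, where $w=0$. Moreover, \eqref{wdecay} and $a\lesssim\mu^{\gamma-1}$ give
\[
|w|+|w_\xi|+a^{1/2}|\na w|\lesssim\mu^{-\gamma/2},
\]
and $\mu\to\infty$ as $\eta\to\ell$. Proposition \ref{key} now shows that $w=0$ in $\Sigma_\eps$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm2}}
Fix a point of $\Sigma$. As $\eps\to0$, the value of $\xi+\eta$ at this point tends to $\log(\lambda\mu/(\lambda_0\mu_0))>0$. The point therefore lies in $\Sigma_\eps$ for small $\eps$, and $\phi$ vanishes there by Proposition \ref{vanish}. On $\D\setminus\Sigma$ we have $\phi=0$ by hypothesis. \qed

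\subsection{Proof of Theorem \ref{thm1}}
Let $\phi=u-\wt u$ and $u_\theta=\wt u+\theta\phi$ for $0\leq\theta\leq1$. Then $\phi$ solves \eqref{lin} on $\{t\geq0\}$ with the smooth coefficients
\[
V^\alpha=-\int_0^1(\partial_{v_\alpha}Q)(u_\theta,\partial u_\theta)\,d\theta,\qquad
W=-\int_0^1(\partial_uQ)(u_\theta,\partial u_\theta)\,d\theta .
\]
By Lemma \ref{fsp}, $\phi=0$ where $r-t\geq R_1$.

\subsubsection{Part (i)}
We show that \eqref{coef} and \eqref{decay} hold on $\Sigma$ with $\gamma=1$ and $\gamma'=1/2$. On $\Sigma$ we have $R_2<r-t\leq R_1$. All the functions involved are continuous on $\{t\geq 0\}$, so only large $t$ needs attention, and then $r\sim t$.

The two radiation fields agree for $q>R_2$. Hence \eqref{rad} gives $|\phi|+|\partial\phi|\lesssim t^{-2}$, which is \eqref{decay}. Since $F_0$ and its first derivatives are bounded on $[R_2,R_1]\times\Sp$, \eqref{rad} also gives, uniformly in $\theta$,
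\[
u_\theta=O(t^{-1}),\qquad\partial_\beta u_\theta=r^{-1}\ho_\beta\,\partial_qF_0(r-t,\omega)+O(t^{-2}).
\]
As $Q$ is smooth, the first derivatives of the remainder in \eqref{taylor} are $O((|u|+|v|)^2)$. It follows that $W=O(t^{-2})$ and
\[
(V^\alpha)^I_J=-r^{-1}\big(A^{\alpha\beta}_{I,JK}+A^{\beta\alpha}_{I,KJ}\big)\ho_\beta\,\partial_qF_0^K+O(t^{-2}).
\]
Thus $V^\alpha=O(t^{-1})$, and $V^\alpha\ho_\alpha=O(t^{-2})$ by the null condition \eqref{null}. This is \eqref{coef}.

Theorem \ref{thm2} now yields $\phi=0$ in $\D$, and by continuity on the closure of $\D$. This proves (i).

\subsubsection{Part (ii)}
If $R_2\leq-R_1$, then part (i) applies with any $R\in(-R_1,R_1)$ in place of $R_2$. The open set $\D_{R_1,R}$ meets the slice $t=R_1$ in $\{r^2>2R_1(R_1+R)\}$. Letting $R\downarrow-R_1$, we see that $\phi$ and $\partial_t\phi$ vanish at $(R_1,x)$ for all $x\neq0$, and then for all $x$ by continuity. Lemma \ref{fsp} with $t_1=R_1$ gives $\phi=0$ on $\{t\geq0\}$. \qed

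\end{document}
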